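\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathsf{M}}

\begin{document}

\title[The word problem in linear and solvable groups]{Average-case and worst-case complexity of the word problem in linear and solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The word problem in a finitely generated group of matrices over a number field is known to have linear average-case time complexity. We prove this for matrices over an arbitrary field, and even over an arbitrary commutative ring. We obtain the same conclusion for all finitely generated metabelian groups, which answers a question of Olshanskii and Shpilrain, and for all finitely generated solvable groups with polynomial-time word problem. We also lower the worst-case bound for polycyclic groups, and for all finitely generated virtually solvable groups of matrices over $\Q$, from $O(n\log^2 n)$ to $O(n\log^{3/2}n\,\sqrt{\log\log n})$.
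\end{abstract}

\maketitle

\section{Introduction}

Average-case complexity entered group theory with the paper \cite{KMSS2}, where the word problem in many non-amenable groups was solved in linear time on average. Olshanskii and Shpilrain \cite{OS} obtained the same bound for several classes of amenable groups. They proved it for all polycyclic groups and, assuming a polynomial worst-case bound, for relatively free solvable groups and for groups that map onto a lamplighter group. They asked whether it holds for all finitely generated metabelian groups \cite[Problem 1]{OS} and for all finitely generated groups of matrices over $\Q$ \cite[Problem 3(b)]{OS}. Bassino, Jug\'e, Nicaud and Weil \cite{BJNW} answered the second question in the affirmative, for number fields as well as for $\Q$.

For the worst case, the bound in \cite{OS} (see also \cite{BJNW}) is $O(n\log^2 n)$ in groups of matrices over $\Q$, in particular in polycyclic groups, and \cite[Problem 3(a)]{OS} asks for an improvement. This bound is $\log n$ times the cost $O(n\log n)$ of integer multiplication \cite{HH}. The multiplication algorithm of the recent preprint \cite{OpenAI} therefore turns it into $O(n\log^{2-\kappa}n)$, where $\kappa=2^{-182}$.

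In this paper, an algorithm is a deterministic multitape Turing machine, and logarithms are to base 2. A group and its finite generating set are fixed, and the input is a word in the generators and their inverses. By $W_n$ we denote either the set of all words of length $n$ or the set of all freely reduced words of length $n$; the results hold for both choices. If an algorithm spends time $T(w)$ on the word $w$, then its average-case time complexity is
\begin{equation}\label{average}
\frac{1}{|W_n|}\sum_{w\in W_n}T(w).
\end{equation}
We write $\Pr_n$ for the uniform probability measure on $W_n$.

Our results are as follows. All groups in this list are finitely generated.

\begin{itemize}
\item[1.] In any group of matrices over any field, and in any metabelian group, the average-case complexity of the word problem is linear. Moreover, the proportion of inputs that need time more than $tn$ is $O(\exp(-t^{\gamma}))$ for some $\gamma>0$, uniformly in $n$. This solves \cite[Problem 1]{OS}. See Section \ref{linear}.
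\medskip

\item[2.] Suppose that the worst-case complexity of the word problem in $G$ is $\exp(o(n^{1/3}))$. If $G$ is virtually solvable, or if $G$ has a linear factor group that is not virtually nilpotent, then the average-case complexity is linear. This contains Theorems 3, 4 and 5 of \cite{OS} and also covers all groups of matrices over commutative rings. See Section \ref{factor}.
\medskip

\item[3.] In any virtually solvable group of matrices over $\Q$, in particular in any polycyclic group, the worst-case complexity of the word problem is
$$O\bigl(n\log^{3/2}n\,\sqrt{\log\log n}\bigr).$$
This does not use \cite{OpenAI}; with that result, the bound becomes $o(n\log^{3/2}n)$. We thus solve \cite[Problem 3(a)]{OS} for virtually solvable groups. For other groups of matrices we have no improvement of the worst-case bound. See Section \ref{worst}.
\end{itemize}

\subsection{The methods and their sources}

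The algorithm of \cite{BJNW} evaluates the input modulo a suitable integer, and a random walk estimate shows that this test is rarely inconclusive. We use the same idea, with two changes. We reduce modulo ideals of a polynomial ring, which allows for transcendental entries and positive characteristic. We also run a whole sequence of increasingly accurate tests. Then no individual test has to be fast, since the probability of reaching it decreases faster than its cost grows.

The worst-case bound takes more work. The usual algorithm multiplies matrices along a binary tree and pays for long Fourier transforms at each of the $\log n$ levels. We pay for them only once in about $\sqrt{\log n}$ levels. In between, a number is represented by approximate values of a polynomial at roots of unity, and new values are obtained by local interpolation.

Saving transforms in product trees is a familiar theme, see \cite{Bernstein}. The closest result we know is that of van der Hoeven \cite{Hoeven}, who gains a factor of order $\log\log n$ in Chinese remaindering with fixed moduli. Local interpolation of Fourier data is used in multilevel multipole methods \cite{SC} and in \cite{HH}, and our interpolation formula is that of \cite{DD}. What makes it possible to gain a power of $\log n$ here is the use of two digit sizes. Short digits keep the coefficients small over many levels, while long digits keep the two transforms at the ends cheap.

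\section{The word problem in linear groups}\label{linear}

Denote by $\mathcal L$ the class of finitely generated subgroups of finite direct products of linear groups; the factors may be linear over different fields. By a theorem of Wehrfritz \cite{W75}, every finitely generated metabelian group is in $\mathcal L$.

We need a few standard facts. If $H$ has finite index in $G$, then Reidemeister--Schreier rewriting decides in linear time whether a word represents an element of $H$ and, if it does, rewrites it as a word of no greater length in fixed generators of $H$. The word problem in a finitely generated nilpotent group has linear worst-case complexity \cite{GS,HR}, so this is true for virtually nilpotent groups, too. By \cite{Tits,Milnor,Wolf}, a finitely generated linear group is virtually nilpotent or has exponential growth. Applying this to the projections on the factors, we get the same alternative in $\mathcal L$.

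The first lemma provides our tests. The passage to polynomial rings in its proof goes back to \cite{LZ,Simon}.

\begin{lemma}\label{tests}
Let $G\in\mathcal L$. There are constants $b,C\ge1$ and homomorphisms $\pi_1,\pi_2,\ldots$ from $G$ to finite groups such that, for any word $w$ of length $n\ge1$:
\medskip

\noindent {\bf (a)} Given $k$ and $w$, one can decide in time $O(nk^b)$ whether $\pi_k(w)=1$.
\medskip

\noindent {\bf (b)} If $k\ge Cn$ and $\pi_k(w)=1$, then $w=1$ in $G$.
\end{lemma}

\begin{proof}
The factors of a direct product can be treated one at a time, so let $G$ be linear. The entries of the generators lie in a finite extension of a field of rational functions in $x_1,\ldots,x_s$ over the prime field. Restricting scalars to this field of rational functions, we embed $G$ in $GL_d(R[1/f])$ for some $d$. Here $R=R_0[x_1,\ldots,x_s]$, the ring $R_0$ is $\Z$ or a finite field, and $f\in R$ is a common denominator of the entries of the generators and their inverses.

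After enlarging the finite field if necessary, we can find a point of $R_0^s$ where $f$ does not vanish. Translate the variables so that $f(0)\ne0$. If $R_0=\Z$, let $p$ be a prime not dividing $f(0)$; otherwise, let $p$ be the characteristic. Put
$$I_k=(p^k,x_1^k,\ldots,x_s^k).$$
The ring $R/I_k$ is finite and local, and $f$ is a unit in it. Hence reduction modulo $I_k$ defines a homomorphism $\pi_k\colon G\to GL_d(R/I_k)$.

For $w=g_1\cdots g_n$, consider the matrix $E=(fg_1)\cdots(fg_n)-f^n\cdot\mathrm{Id}$ over $R$. We have $w=1$ if and only if $E=0$, and $\pi_k(w)=1$ if and only if $E\equiv0\pmod{I_k}$. An element of $R/I_k$ occupies $O(k^{s+1})$ bits, and a ring operation takes time polynomial in $k$. Computing $E$ modulo $I_k$ takes $O(n)$ such operations, which proves (a).

For a suitable $C$, the entries of $E$ have degree less than $Cn$. If $R_0=\Z$, their coefficients are also less than $2^{Cn}$ in absolute value, because the sum of the absolute values of all coefficients of a polynomial matrix is submultiplicative. For $k\ge Cn$, the only such polynomial in $I_k$ is 0. This proves (b).
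\end{proof}

The next lemma is known, cf.\ \cite{BJNW} for the case of reduced words.

\begin{lemma}\label{walk}
If a finitely generated group $G$ has exponential growth, then there is $c>0$ such that $\Pr_n(w=g)=O(\exp(-cn^{1/3}))$, uniformly in $g\in G$. If $G$ is non-amenable, then $n^{1/3}$ can be replaced by $n$.
\end{lemma}

\begin{proof}
For the set of all words, these are the estimates of Varopoulos and Kesten for symmetric random walks; see \cite{HSC} and \cite[Sections 12 and 14]{Woess}. To pass to reduced words, consider the simple random walk on the free group. Almost surely it reaches the sphere of radius $n$, and it cannot do so before time $n$. By symmetry, the first point it visits on this sphere is uniformly distributed. So the probability in question for reduced words of length $n$ is at most the sum, over $j\ge n$, of the corresponding probabilities for all words of length $j$. This gives the same estimates with a smaller $c$.
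\end{proof}

\begin{theorem}\label{main1}
Let $G\in\mathcal L$. There are $\gamma>0$ and an algorithm for the word problem in $G$, with polynomial worst-case complexity, such that
\begin{equation}\label{tail}
\Pr\nolimits_n\bigl(T(w)>tn\bigr)=O(\exp(-t^\gamma))
\end{equation}
uniformly in $n\ge1$ and $t\ge0$. In particular, the average-case complexity of the word problem in $G$ is linear.
\end{theorem}

\begin{proof}
If $G$ is virtually nilpotent, we use a linear time algorithm. So assume that $G$ has exponential growth. The algorithm tests whether $\pi_k(w)=1$ for $k=1,2,4,8,\ldots$. As soon as a test fails, it answers that $w\ne1$. As soon as a test with $k\ge Cn$ is passed, it answers that $w=1$. By Lemma \ref{tests}, the answer is correct, and the time spent through test $k$ is at most $C_1nk^b$ for a constant $C_1$. In particular, the total time is polynomial.

Let $k$ be a power of 2. If $T(w)>C_1nk^b$, then the algorithm went past test $k$, so $k<Cn$ and $\pi_k(w)=1$. To estimate the probability of this, write $w=uv$, where $u$ has length $l=\lfloor k/(2C)\rfloor\le n$, and fix $v$. If $\pi_k(uv)=\pi_k(u'v)=1$ for two words $u,u'$ of length $l$, then $u=u'$ in $G$ by Lemma \ref{tests}(b), applied to $u^{-1}u'$. Thus $u$ has to represent one particular element of $G$. Given $v$, the word $u$ is uniformly distributed on a subset containing at least half of $W_l$. (For reduced words, at most one value of its last letter is excluded.) Lemma \ref{walk} now gives
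$$\Pr\nolimits_n\bigl(T(w)>C_1nk^b\bigr)=O(\exp(-c_1k^{1/3}))$$
for some $c_1>0$. This implies (\ref{tail}) for any positive $\gamma<1/(3b)$. Finally, the average (\ref{average}) is equal to $n\int_0^\infty\Pr_n(T(w)>tn)\,dt=O(n)$.
\end{proof}

\begin{corollary}
The word problem has linear average-case complexity in every finitely generated linear group and in every finitely generated metabelian group.
\end{corollary}

\section{The word problem in groups with a linear factor group}\label{factor}

\begin{theorem}\label{image}
Let $G$ be a finitely generated group, and suppose that a subgroup of finite index in $G$ maps onto a linear group $H$. The average-case complexity of the word problem in $G$ is linear in each of the following cases:
\medskip

\noindent {\bf (a)} $H$ is not virtually nilpotent, and the worst-case complexity in $G$ is $\exp(o(n^{1/3}))$;
\medskip

\noindent {\bf (b)} $H$ is not virtually solvable, and the worst-case complexity in $G$ is $\exp(o(n))$.
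\end{theorem}

\begin{proof}
Induce the given representation to $G$, and let $\overline G$ be the image. This is a linear group, and one of its subgroups maps onto $H$. Hence $\overline G$ has exponential growth in case (a) and is non-amenable, by the Tits alternative, in case (b). Put $\theta=1/3$ and $\theta=1$, respectively.

We first apply the algorithm of Theorem \ref{main1} in $\overline G$. Only if $w=1$ in $\overline G$ do we call the given algorithm for $G$. By Lemma \ref{walk}, the expected time is
$$O(n)+O(\exp(-cn^\theta))\cdot\exp(o(n^\theta))=O(n).$$
\end{proof}

Part (a) extends \cite[Theorem 4]{OS}, since the lamplighter group $\Z_p\wr\Z$ embeds in $GL_2(\mathbb F_p(x))$. For solvable groups, no assumption on factor groups is needed.

\begin{theorem}\label{solvable}
Let $G$ be a finitely generated virtually solvable group. If the worst-case complexity of the word problem in $G$ is $\exp(o(n^{1/3}))$, for example polynomial, then the average-case complexity is linear.
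\end{theorem}

\begin{proof}
We may assume that $G$ is not virtually nilpotent. We use the following theorem of Groves \cite{Groves}, see also \cite{Breuillard}: if a finitely generated solvable group is not virtually nilpotent, then it has a subgroup of finite index that maps onto a metabelian group that is not virtually nilpotent. Apply it to a solvable subgroup of finite index in $G$. The resulting metabelian group is in $\mathcal L$, and at least one of its linear projections is not virtually nilpotent. Now Theorem \ref{image}(a) applies.
\end{proof}

Some bound on the worst-case complexity is necessary here, as pointed out in \cite{OS}: there are solvable groups with super-exponential word problem \cite{KMS}, and for them the average (\ref{average}) is not even polynomial.

\begin{corollary}\label{rings}
For any commutative ring $R$, the word problem in any finitely generated subgroup $G$ of $GL_d(R)$ has linear average-case complexity.
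\end{corollary}

\begin{proof}
We may assume that $R=\Z[x_1,\ldots,x_s]/J$. Multiplying lifts of the generators and their inverses, we reduce the word problem in polynomial time to deciding membership in $J$ for polynomials of degree $O(n)$ with $O(n)$-bit coefficients. Fix a strong Gr\"obner basis of $J$ for a degree-compatible order \cite[Section 4.5]{AL}. Thus the leading term of any nonzero element of $J$ is a multiple of the leading term of a basis element. Each cancellation of a leading term lowers the leading monomial and adds $O(1)$ to the maximal length of the coefficients. There are $O(n^s)$ monomials to go through, so the worst-case complexity is polynomial.

The nilradical $\mathfrak n$ of the Noetherian ring $R$ is nilpotent, and $R/\mathfrak n$ embeds in a finite product of fields. This gives finitely many linear representations of $G$ whose kernels intersect in a nilpotent group. If one of the images is not virtually nilpotent, we apply Theorem \ref{image}. Otherwise, $G$ is virtually solvable, and we apply Theorem \ref{solvable}.
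\end{proof}

\section{The worst-case complexity of the word problem in polycyclic groups}\label{worst}

Fix $\alpha$, $0<\alpha\le1$, such that $n$-bit integers can be multiplied in time $O(\M(n))$, where $\M(n)=n\log^\alpha n$. One can take $\alpha=1$ by \cite{HH}, and $\alpha=1-2^{-182}$ according to \cite{OpenAI}. The usual algorithm for the word problem takes time $O(n\log^{1+\alpha}n)$.

\begin{theorem}\label{main2}
Let $G$ be a finitely generated virtually solvable group of matrices over a number field. Then the worst-case complexity of the word problem in $G$ is
\begin{equation}\label{bound}
O\bigl(n\,(\log n)^{1+\alpha/2}\,(\log\log n)^{\alpha/2}\bigr).
\end{equation}
In particular, it is $O(n\log^{3/2}n\,\sqrt{\log\log n})$.
\end{theorem}

This applies to all polycyclic groups because they are linear over $\Z$, see \cite{Swan}.

\subsection{Reduction to unitriangular matrices on a binary tree}

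Let $\OO$ be the ring of integers of a number field. We represent its elements by their coordinates in a fixed $\Z$-basis. Fix a finite set $\mathcal U$ of upper unitriangular $d\times d$ matrices over $\OO$. We write $\odot$ for the entrywise product of matrices, and $\Lambda^{[j]}$ for the matrix obtained from $\Lambda$ by raising every entry to the power $2^j$. Both operations preserve unitriangularity.

Consider the complete binary tree with $n=2^k$ leaves, where the leaves have level 0 and the root has level $k$. A {\it labeling} assigns a matrix $V_v\in\mathcal U$ to each leaf $v$, and a matrix $\Lambda_v\in\mathcal U$ to each vertex $v$ other than the root. It is written down level by level, from left to right. For a vertex $v$ with left and right children $v',v''$ of level $j$, define
\begin{equation}\label{rec}
V_v=\bigl(\Lambda_{v'}^{[j]}\odot V_{v'}\bigr)\bigl(\Lambda_{v''}^{[j]}\odot V_{v''}\bigr).
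\end{equation}

\begin{proposition}\label{tree}
Given a labeling, one can compute the matrix $V_v$ at the root in time {\rm(\ref{bound})}.
\end{proposition}

We first deduce the theorem from this proposition.

\begin{proof}[Proof of Theorem \ref{main2}]
By the Lie--Kolchin--Mal'cev theorem \cite[Theorem 3.6]{W73}, a subgroup of finite index in $G$ is triangularizable over $\overline\Q$, and hence over a number field. After rewriting in linear time and padding with identity matrices, we may assume that the input is $w=h_{s_1}\cdots h_{s_n}$, where $n=2^k$ and $h_1,\ldots,h_r$ are fixed invertible upper triangular matrices.

Write $h_s=u_s\tau_s$, with $u_s$ unitriangular and $\tau_s$ diagonal, and put $\tau^e=\tau_1^{e_1}\cdots\tau_r^{e_r}$ for $e\in\Z^r$. Let the vector $p_l\in\Z^r$ count the occurrences of $1,\ldots,r$ among $s_1,\ldots,s_l$. Then
$$w=U\tau^{p_n},\qquad U=\prod_{m=1}^n\tau^{p_{m-1}}u_{s_m}\tau^{-p_{m-1}}.$$
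All the vectors $p_l$ can be listed in time $O(n\log n)$. The condition $\tau^{p_n}=1$ says that $p_n$ lies in a fixed subgroup of $\Z^r$, and this can be checked in time polynomial in $\log n$. It remains to decide whether $U=1$.

If a vertex $v$ of level $j$ lies above the leaves $l+1,\ldots,l+2^j$, let $\bar p_v$ be obtained from $p_l$ by rounding each coordinate down to a multiple of $2^j$, and put
$$U_v=\prod_{m=l+1}^{l+2^j}\tau^{p_{m-1}-\bar p_v}\,u_{s_m}\,\tau^{\bar p_v-p_{m-1}}.$$
This is $u_{s_m}$ at the $m$th leaf and $U$ at the root. If $v'$ has level $j$ and parent $v$, then the coordinates of $\bar p_{v'}-\bar p_v$ are nonnegative multiples of $2^j$ that are less than $2^{j+1}+2^j$. Hence $\bar p_{v'}-\bar p_v=2^je(v')$, where $e(v')\in\{0,1,2\}^r$. The matrix $U_v$ is the product, over its two children $v'$, of the matrices $\tau^{2^je(v')}U_{v'}\tau^{-2^je(v')}$.

To clear denominators, take $\sigma=\mathrm{diag}(\Delta^{d-1},\ldots,\Delta,1)$ for a positive integer $\Delta$. On unitriangular matrices, the map $Y\mapsto(\sigma\tau^e)Y(\sigma\tau^e)^{-1}$ is $Y\mapsto\Lambda(e)\odot Y$, where $\Lambda(e)$ is unitriangular with entries
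$$\Lambda(e)_{ab}=\Delta^{b-a}(\tau^e)_{aa}/(\tau^e)_{bb}\qquad(a<b).$$
Choose $\Delta$ so that the matrices $\Lambda(e)$, $e\in\{0,1,2\}^r$, and $\sigma u_s\sigma^{-1}$, $1\le s\le r$, have entries in $\OO$. Let $\mathcal U$ be the set of these matrices.

Now put $\Lambda_v=\Lambda(e(v))$ and, for $v$ of level $j$, put $V_v=\sigma^{2^j}U_v\sigma^{-2^j}$. Since diagonal matrices commute, (\ref{rec}) holds. The labels of one level are found by scanning the list of the relevant vectors $p_l$. This list is halved at each level, so the whole labeling takes time $O(n\log n)$. Finally, $U=1$ if and only if $V_v=1$ at the root, and Proposition \ref{tree} applies.
\end{proof}

\subsection{Values of polynomials at roots of unity}

For a polynomial $f$, let $\|f\|$ be the sum of the absolute values of its coefficients. The {\it $N$-sample} of $f$ is the list of values $f(e^{2\pi i\nu/N})$, $0\le\nu<N$. Given an integer $S$, we call an element of $2^{-S}\Z[i]$ of absolute value $2^{O(S)}$ an {\it $S$-number}; it occupies $O(S)$ bits. If $N\le2^S$, then two polynomials with $O(N)$ coefficients, all of them $S$-numbers, can be multiplied in time $O(\M(NS))$ by packing the coefficients into long integers (Kronecker substitution).

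The following lemma is standard, see \cite{Schonhage}.

\begin{lemma}\label{dft}
Let $S^2\le N\le2^S$ and $\omega=e^{\pm2\pi i/N}$. Given $S$-numbers $c_0,\ldots,c_{N-1}$, one can compute all the sums $\sum_tc_t\omega^{t\nu}$, $0\le\nu<N$, with error at most $2^{-S}$, in time $O(\M(NS))$.
\end{lemma}

\begin{proof}
Put $\rho=e^{\pm\pi i/N}$. Bluestein's identity
$$\sum_tc_t\omega^{t\nu}=\rho^{\nu^2}\sum_t\bigl(c_t\rho^{t^2}\bigr)\rho^{-(\nu-t)^2}$$
reduces the task to one product of polynomials and $O(N)$ products of numbers. Power series give $O(S)$ bits of $\rho$ in time $O(S^3)=O(NS)$. The numbers $\rho^{t^2}$ and $\rho^{2t+1}$ are then found successively with $O(N)$ multiplications. Rounding errors are magnified by a factor of at most $N^{O(1)}2^{O(S)}$, so $O(S)$ bits of working precision suffice.
\end{proof}

The point of the next lemma is that its cost involves $\log S$ in place of $\log N$.

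\begin{lemma}\label{double}
Let $N\ge S$, and let $f\in\CC[x]$ have degree at most $N/4$. Suppose that the $N$-sample of $f$ is given by $S$-numbers with error at most $\delta$. Then the $2N$-sample can be computed with error at most $2S\delta+2^{-S}(2\|f\|+1)$ in time $O(NS\log^\alpha S)$. This uses a table that depends only on $S$ and is computed in time polynomial in $S$.
\end{lemma}

\begin{proof}
The table consists of the coefficients $\beta_l\in2^{-4S}\Z$ of the Laurent polynomial
$$h(z)=\frac{1+z}{2}\sum_{m=0}^{S-1}\binom{2m}{m}4^{-m}\Bigl(\frac{2-z-z^{-1}}{4}\Bigr)^m=\sum_{l=1-S}^{S}\beta_lz^l.$$
For $z=e^{i\varphi}$ with $|\varphi|<\pi$, we have $(1+z)/2=e^{i\varphi/2}\cos(\varphi/2)$ and $(2-z-z^{-1})/4=\sin^2(\varphi/2)$. The coefficients $\binom{2m}{m}4^{-m}$ lie in $[0,1]$, and
$$\sum_{m=0}^\infty\binom{2m}{m}4^{-m}\sin^{2m}(\varphi/2)=\frac1{\cos(\varphi/2)}.$$
Therefore $|h|\le1$ on the unit circle, whence $|\beta_l|\le1$. For $0\le\varphi\le\pi/2$, we have $\sin^2(\varphi/2)\le1/2$, and so
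\begin{equation}\label{filter}
|h(e^{i\varphi})-e^{i\varphi/2}|\le2^{1-S}.
\end{equation}

Let $f=\sum_tc_tx^t$ and $\omega=e^{2\pi i/N}$. The even-numbered terms of the $2N$-sample are already known. For the term numbered $2\nu+1$, we use
$$\sum_l\beta_lf(\omega^{\nu+l})=\sum_tc_t\omega^{t\nu}h(\omega^t).$$
Since $0\le t\le N/4$, inequality (\ref{filter}) shows that this differs from $f(e^{\pi i(2\nu+1)/N})$ by at most $2^{1-S}\|f\|$. Using the given approximations on the left-hand side adds at most $2S\delta$ to the error, and the final rounding adds at most $2^{-S}$.

To compute these sums, extend the given list periodically by $S$ terms at both ends and go through it from left to right. Any $S$ consecutive sums depend on at most $3S$ consecutive terms. They are obtained from one product of polynomials, in time $O(\M(S^2))$. There are $O(N/S)$ such products, which gives the claimed time.
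\end{proof}

\subsection{Proof of Proposition \ref{tree}}

Equip the algebra $\OO\otimes_\Z\CC$ with the sum of the absolute values of the coordinates, multiplied by a constant $\ge1$ that makes this norm submultiplicative. For $f\in\OO[x]$, let $\|f\|$ be the sum of the norms of the coefficients. This norm is also submultiplicative, and it bounds the values of $f$ on the unit circle. Lemmas \ref{dft} and \ref{double} will be applied to each coordinate of each matrix entry.

Say that a unitriangular matrix $F$ over $\OO[x]$ has {\it type} $(D,B)$ if
$$\deg F_{ab}\le(b-a)D\quad\text{and}\quad\|F_{ab}\|\le2^{(b-a)B}\qquad\text{for all }a<b.$$
Types are added under $\odot$. The ordinary product of two matrices of type $(D,B)$ has type $(D,B+1)$, because its $(a,b)$th entry is a sum of $b-a+1\le2^{b-a}$ products. It is essential for us that this operation does not double $B$.

If all matrices in $\mathcal U$ have type $(0,B)$, then $\Lambda^{[j]}$ has type $(0,2^jB)$. By induction, $V_v$ has type $(0,2^jB+j)$ at level $j$. So there is an integer constant $C$ such that all coordinates of the entries of these matrices are less than $2^{C2^j}$ in absolute value. The matrices $\Lambda^{[j]}$ are found by repeated squaring in total time $O(\M(n))$. After that, any single level can be computed from the previous one directly by (\ref{rec}), in time $O(\M(n))$.

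We assume that $n=2^k$ is large. Choose powers of two $q$ and $L$ with
$$k\le q<2k,\qquad(k/\log k)^{\alpha/2}\le L<2(k/\log k)^{\alpha/2}.$$
Fix a power of two $K\ge4dC$, and put
$$P=Lq,\qquad S=(7d+4)P,\qquad N_j=K2^j/q.$$
Short digits will have $q$ bits, and long digits will have $P$ bits. Note that $S=O(k^{3/2})$.

We compute levels directly until we reach a level $j$ with $2^j\ge S^3$. This takes $O(\log k)$ levels. From there on, $N_j$ and $N_j/L$ are powers of two between $S^2$ and $2^S$, as Lemma \ref{dft} requires. We then work in {\it stages}. A stage starts with the exact matrices $V_v$ of some level $j_0$ and produces the exact matrices of level $j_0+L$. When fewer than $L$ levels remain, they are computed directly. The five steps below describe a stage and count its cost.
\medskip

\noindent {\bf 1. The polynomials.} Expand an integer in base $2^q$, attaching its sign to every digit, and replace the base by $x$. Doing this to all coordinates of the entries of $\Lambda^{[j]}$ above the diagonal, we get a unitriangular matrix $Q_{\Lambda,j}(x)$ with $Q_{\Lambda,j}(2^q)=\Lambda^{[j]}$. Its entries have norm $O(n2^q)$. As $n\le2^q$, it has type $(C2^j/q,\,3q)$.

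For $v$ of level $j_0$, expand $V_v$ in the same way, but in base $2^P$. This gives a matrix $E_v(y)$ of type $(C2^{j_0}/P,\,3P)$ with $E_v(2^P)=V_v$. Put $F_v(x)=E_v(x^L)$. For a vertex $v$ whose children have level $j$, where $j_0\le j<j_0+L$, define
\begin{equation}\label{recF}
F_v=\bigl(Q_{\Lambda_{v'},j}\odot F_{v'}\bigr)\bigl(Q_{\Lambda_{v''},j}\odot F_{v''}\bigr).
\end{equation}
By induction, $F_v(2^q)=V_v$, and at level $j$ the matrix $F_v$ has type $(C2^j/q,\,B_j)$, where
\begin{equation}\label{height}
B_j=3P+(j-j_0)(3q+1)\le7P.
\end{equation}
In particular, its entries have degree at most $N_j/4$. The algorithm does not compute the coefficients of the products (\ref{recF}). It only keeps an approximate $N_j$-sample of each $F_v$.

The $N_{j+1}$-samples of the matrices $Q_{\Lambda,j}$, $\Lambda\in\mathcal U$, are computed by Lemma \ref{dft}, once for the whole level. Since $N_jS=O(L2^j)$, this takes time $O(\M(Ln))$ for all levels together.
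\medskip

\noindent {\bf 2. The first level.} For $v$ of level $j_0$, the $N_{j_0}$-sample of $F_v$ is the $(N_{j_0}/L)$-sample of $E_v$, repeated $L$ times. By Lemma \ref{dft}, we get it with error $O(2^{-S})$ in time $O(\M(2^{j_0})+L2^{j_0})$. Over all vertices of the level, this is $O(\M(n)+Ln)=O(\M(n))$.
\medskip

\noindent {\bf 3. Going up one level.} To pass from level $j$ to level $j+1$, we double all samples by Lemma \ref{double}. We then evaluate (\ref{recF}) at each sample point and round the result to multiples of $2^{-S}$.

Let $\varepsilon_j$ be the least number such that, at level $j$, all errors in the $(a,b)$th entries are at most $\varepsilon_j2^{(b-a)B_j}$, for all $a<b$. After doubling, this holds with $O(S\varepsilon_j+2^{-S})$ in place of $\varepsilon_j$. The $(a,b)$th entry of (\ref{recF}) is a sum of at most $2^{b-a}$ products. Each product has at most four factors, and the bounds on them given by the types multiply to $2^{(b-a)(B_j+3q)}$. If the error in each factor is at most $\varepsilon\le1$ times its bound, then the error in the product is at most $15\varepsilon$ times the product of the bounds. Consequently, there is a constant $C_1$ such that
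$$\varepsilon_{j+1}\le C_1S(\varepsilon_j+2^{-S})$$
whenever the right-hand side is at most 1. For large $n$, we have $\varepsilon_{j_0}\le2^{q-S}$ and $2C_1S\le2^q$. Induction gives
$$\varepsilon_j\le2^{(j-j_0+1)q-S}\le2^{2P-S}.$$
By (\ref{height}), all stored coordinates are therefore $S$-numbers, and all absolute errors are at most
\begin{equation}\label{error}
2^{2P-S+7dP}=2^{-2P}.
\end{equation}

A level has $(n/2^j)N_j=Kn/q$ sample points in total. Hence going up one level takes time
$$O\bigl((n/q)\,S\log^\alpha S\bigr)=O(nL\log^\alpha k).$$
This includes the movement of the heads. Indeed, the vertices are processed from left to right. The boundedly many samples of the $Q_{\Lambda,j}$ are kept on separate tapes, and each has the same number of terms as the sample being computed, so they can be rewound at every vertex.
\medskip

\noindent {\bf 4. The last level.} Let $f=\sum_tc_tx^t\in\Z[x]$ be a coordinate of an entry of $F_v$ at level $j=j_0+L$, and put $N=N_j$. We need $f(2^q)$. A Fourier transform of length $N$ at every vertex would be too expensive by a factor of $L$, so we first return to long digits. Put
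$$g(y)=\sum_t2^{q(t\bmod L)}c_t\,y^{\lfloor t/L\rfloor},\qquad\Omega(x)=\sum_{m=0}^{L-1}2^{qm}x^{-m}.$$
Then $g\in\Z[y]$, $\deg g<N/L$, and $g(2^P)=f(2^q)$. Also, $g(x^L)$ is the sum of those terms of $f(x)\Omega(x)$ whose exponents are divisible by $L$. Hence, for every $(N/L)$th root of unity $\eta$,
\begin{equation}\label{fold}
g(\eta)=\frac1L\sum_{\zeta^L=\eta}f(\zeta)\Omega(\zeta).
\end{equation}
The $N$-sample of $\Omega$ is computed once per stage by Lemma \ref{dft}, reading the exponents modulo $N$. This takes time $O(\M(Ln))$ for all stages together.

To evaluate (\ref{fold}), multiply the samples of $f$ and $\Omega$ term by term, cut the result into $L$ consecutive segments of equal length, and average the segments. This costs no more than going up one level. We have $|\Omega(\zeta)|\le2^P$ and $|f(\zeta)|\le2^{7dP}$, so by (\ref{error}) we obtain the $(N/L)$-sample of $g$ with error $O(2^{-P})$.

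The inverse Fourier transform is an average of these values multiplied by roots of unity. Thus Lemma \ref{dft} gives the coefficients of $g$ with error $O(2^{-P})$, in time $O(\M(NS/L))=O(\M(2^j))$. For large $n$ the error is less than $1/2$, and rounding to the nearest integer recovers $g$ exactly. Its coefficients have $O(P)$ bits, so $g(2^P)$ is found in time $O(2^j)$ by one pass of additions with carries. Over all vertices of the level, the inverse transforms and the additions take time $O(\M(n))$.
\medskip

\noindent {\bf 5. The total time.} Apart from the samples of $Q_{\Lambda,j}$ and $\Omega$, a stage takes time
$$O\bigl(\M(n)+nL^2\log^\alpha k\bigr)=O(nk^\alpha),$$
by the choice of $L$. There are at most $k/L$ stages. The samples of $Q_{\Lambda,j}$ and $\Omega$ cost $O(\M(Ln))=O(Lnk^\alpha)$, and the levels computed directly cost $O((L+\log k)nk^\alpha)$. Since $L+\log k=O(k/L)$, the total is
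$$O(nk^{1+\alpha}/L)=O\bigl(nk^{1+\alpha/2}(\log k)^{\alpha/2}\bigr),$$
which is (\ref{bound}). \qed

\begin{remark}\label{radix}
Take $d=2$ and $\OO=\Z$, and fix an integer $\beta\ge2$. Label left children by the matrix with upper entry $1$ and right children by the matrix with upper entry $\beta$. For the upper entries $z_v$ of the matrices $V_v$, the recursion {\rm(\ref{rec})} reads $z_v=z_{v'}+\beta^{2^j}z_{v''}$. Thus an $n$-digit integer can be converted from base $\beta$ to binary in time {\rm(\ref{bound})}. The classical bound is $O(\M(n)\log n)$, see \cite[Section 1.7]{BZ}.
\end{remark}

\section{Open problems}

\begin{itemize}
\item[1.] Does Theorem \ref{main2} hold for all finitely generated groups of matrices over $\Q$, for example for $SL_3(\Z)$?

Our proof does not extend to this case. For general matrices, the length of the coefficients can double at every level, whereas in (\ref{height}) it grows only by $O(\log n)$.
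\medskip

\item[2.] Is the worst-case complexity of the word problem in every polycyclic group at most $n(\log n)^{1+o(1)}$? Is it linear?
\medskip

\item[3.] Is there a finitely generated group whose word problem has polynomial worst-case complexity, but not linear average-case complexity?

By Theorems \ref{image} and \ref{solvable}, such a group is not virtually solvable, and all linear factor groups of its subgroups of finite index are virtually nilpotent.
\end{itemize}

\end{document}
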